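\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\SR}{{\texttt{SR}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcounter{partnumber}
\newcommand{\mypart}[1]{\refstepcounter{partnumber}\bigskip
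\begin{center}\textbf{\large Part \Alph{partnumber}: #1}\end{center}\medskip}

\title{The spectrum of Hilbert--Schmidt stability radius growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the growth types of the Hilbert--Schmidt stability radius. A non-decreasing function $f$ occurs for some finitely generated stable group if and only if $f(M)\le Cf(Cf(CM))$ for some constant $C$ and all $M$. In particular, no unbounded sublinear function occurs. Every function which is at least linear is attained, up to equivalence, by a $2$-generated amenable group. This sharpens a theorem of Dogon, Levit and Vigdorovich, who showed that the growth can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

A group is stable if its approximate representations can be corrected to exact ones. This theme goes back to Ulam \cite{Ulam}. An approximate representation of an infinitely presented group is only asked to respect finitely many relations, and a more accurate correction may call for longer ones. Dogon, Levit and Vigdorovich \cite{DLV} introduced an invariant which measures this trade-off. The purpose of this paper is to find all of its possible values.

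We recall the definitions. Matrices are equipped with the norm $\|A\|_2=\tr(A^*A)^{1/2}$, where $\tr$ is the normalized trace. Let $G$ be a group with a finite generating set $S$, and let $B_S(n)$ be the ball of radius $n$ in $G$.

\begin{definition}
A map $\varphi:B_S(n)\to U(d)$ is an \emph{$(n,\delta)$-almost representation} if $\|\varphi(gh)-\varphi(g)\varphi(h)\|_2\le\delta$ whenever $g$, $h$ and $gh$ lie in $B_S(n)$.
\end{definition}

\begin{definition}[\cite{DLV}]
For $M\in\N$, let $\SR_G(M)$ be the least $n\in\N$ for which some $\delta>0$ has the following property: for every $d$ and every $(n,\delta)$-almost representation $\varphi:B_S(n)\to U(d)$, there is a representation $\rho:G\to U(d)$ with $\|\varphi(s)-\rho(s)\|_2<1/M$ for all $s\in S$. The group $G$ is \emph{Hilbert--Schmidt stable} if such an $n$ exists for every $M$. The function $\SR_G$ is its \emph{stability radius growth}.
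\end{definition}

Up to the equivalence $\approx$ recalled in the standing notations below, $\SR_G$ is independent of $S$. It is bounded for finitely presented stable groups \cite[\S12]{DLV}. The main result of \cite{DLV} is that for every non-decreasing $f$ there is a $2$-generated amenable stable group $G$ with $f\preceq\SR_G$. That result gives no upper bound on $\SR_G$. Our first theorem is a complete classification.

\begin{theorem}\label{thm:spectrum}
The following are equivalent for a non-decreasing function $f:\N\to\N$.
\begin{enumerate}
\item $f\approx\SR_G$ for some finitely generated Hilbert--Schmidt stable group $G$.
\item $f\approx\SR_G$ for some $2$-generated residually finite Hilbert--Schmidt stable group $G$.
\item There is a constant $C\in\N$ such that
\begin{equation}\label{eq:star}
f(M)\le C f\big(Cf(CM)\big)\qquad\forall M\in\N.
\end{equation}
\end{enumerate}
\end{theorem}

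Condition \eqref{eq:star} holds if $f$ is bounded. It also holds if $f$ is \emph{at least linear}, meaning that $M\preceq f(M)$. There are further solutions. For instance, take any infinite set $K\subset\N$ containing $1$ and let $f(M)$ be the largest element of $K$ not exceeding $M$. Thus an unbounded stability radius can be as small as we please along a subsequence. However, it cannot be small everywhere.

\begin{corollary}\label{cor:gap}
If $G$ is a finitely generated Hilbert--Schmidt stable group, then either $\SR_G$ is bounded or $\limsup_M\SR_G(M)/M>0$.
\end{corollary}

For example, $\log M$, $\sqrt M$ and $M/\log M$ are not stability radius growths.

\subsection*{Amenable groups}
Our second theorem turns the inequality of \cite[Theorem 1.4]{DLV} into an equivalence, with no regularity assumption on $f$.

\begin{theorem}\label{thm:amenable}
Let $f:\N\to\N$ be non-decreasing and at least linear. Then there is a $2$-generated residually finite Hilbert--Schmidt stable amenable group $G$ with
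\[\SR_G\approx f.\]
The group $G$ can be taken to be (locally finite)-by-cyclic. Conversely, the stability radius growth of any finitely generated Hilbert--Schmidt stable (locally finite)-by-cyclic group is either bounded or at least linear.
\end{theorem}

The groups used for \cite[Theorem 1.4]{DLV} are (locally finite)-by-cyclic, so Theorem \ref{thm:amenable} gives the full spectrum in their class. We do not know whether the remaining solutions of \eqref{eq:star} are attained by amenable groups of some other kind; see Question \ref{q}.

\subsection*{HNN extensions and diagonal products}
Both realization results come from an explicit formula. We construct groups depending on increasing powers of three $m_k$ and on primes $p_k$. The $k$-th step of the construction imposes the relations of $\PSL_2(\F_{p_k})$ on two elements of length $O(m_k)$. These relations have length comparable to $m_k\log p_k$. We show that a representation which ignores them may have to be moved by about $1/m_k$, and never by more. The outcome is
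\[\SR_G(M)\approx\max\{m_k\log p_k\;:\;m_k\le M\}.\]

For Theorem \ref{thm:spectrum} the $m_k$ have to be arbitrarily sparse. Here we use HNN extensions, designed so that approximate representations can be corrected by functional calculus. For Theorem \ref{thm:amenable} we take $m_k=3^k$ and use diagonal products of finite wreath products. The correction is then supplied by a perturbation result for automorphisms of finite-dimensional $C^*$-algebras (Proposition \ref{prop:perturb}). In both cases we work with approximate representations directly, rather than through the character criterion of \cite{HS}.

\subsection*{Related works}
The first explicit upper bound for an infinitely presented group is due to Dogon and Vidick \cite{DV}. They proved $M\preceq\SR_G(M)\preceq M^{21}$ for $G=\Z/2\wr\Z$, together with a polynomial bound on $\delta$. Their use of markers and towers of projections is the closest precedent for Part B. We need an estimate which loses only a constant factor, but we do not keep track of $\delta$. Our markers are a variant of the randomized synchronizing sets of Kempa and Kociumaka \cite{KK}. Spreading a perturbation along a tower is an idea of Berg \cite{Berg}.

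Diagonal products with two lamps placed at a growing distance appear in the work of Brieussel and Zheng \cite{BZ}; see \cite{Wilson,KP} for related constructions. Bradford used diagonal products to prescribe residual finiteness growth \cite{Bra24} and to construct groups with arbitrarily poor permutation stability \cite{Bra26}. The necessity of \eqref{eq:star} develops an observation from \cite[Remark 12.2]{DLV}.

\subsection*{Standing notations}
\begin{itemize}
\item $\N=\{1,2,\dots\}$. Logarithms are in base $2$. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.
\item For non-decreasing functions on $\N$, the notation $f\preceq g$ means that $f(M)\le Cg(CM)$ for some $C\in\N$ and all $M$. If $f\preceq g\preceq f$ we write $f\approx g$.
\item $F_S$ is the free group on $S$. A \emph{relation} of $G$ is a word in the kernel of $F_S\to G$. The quotient of $F_S$ by the relations of length at most $n$ is denoted $G[n]$.
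\item Intervals such as $[i,j]$ and $[i,j)$ consist of integers.
\end{itemize}

We will use Britton's lemma \cite[Chapter IV]{LS}, and the fact that an HNN extension of a finite group is virtually free and hence residually finite \cite[\S II.2.6]{Serre}.

\mypart{Group theory}

We construct the two families of groups. For each of them we describe what the short relations imply and what they do not.

\section{Congruence quotients}

Let $\Lambda=\langle x,y\mid x^3,y^3\rangle$. It is identified with a subgroup of index two in $\PSL_2(\Z)$ via
\[x=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad y=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.\]
The images of $x$ and $y$ in quotients of $\Lambda$ are denoted by the same letters. Let $Q$ be the image of $\Lambda$ in $\PSL_2(\Z/4)$. For a prime $p\ge17$ the group $\Lambda$ maps onto the simple group $\PSL_2(\F_p)$.

A \emph{commutator word} is an element of the commutator subgroup of the free group on two letters $X,Y$. One example is
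\[w_0=XYXYX^{-2}Y^{-2}.\]

\begin{lemma}\label{lem:psl}
Let $p\ge17$ be a prime.
\begin{enumerate}
\item Non-trivial elements of the kernel of $\Lambda\to\PSL_2(\F_p)$ have word length at least $\log p$.
\item Every element of $\PSL_2(\F_p)$ equals $w(x,y)$ for a commutator word $w$ of length $O(\log p)$.
\item In $\PSL_2(\F_p)$ the element $w_0(x,y)$ is conjugate to its fourth power. In $Q$ it has order two.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial element of the kernel has a non-zero off-diagonal entry divisible by $p$. The matrices $x^{\pm1},y^{\pm1}$ have operator norm at most $2$. This gives (1).

By Selberg's theorem, the reductions modulo primes of a finite-index subgroup of $\PSL_2(\Z)$ are expanders with respect to any fixed finite generating set \cite[Chapter 4]{Lub}. In particular they have diameter $O(\log p)$. Apply this to $[\Lambda,\Lambda]$, which maps onto $\PSL_2(\F_p)$, and lift its generators to commutator words. This gives (2).

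Finally, $w_0(x,y)=(xy)^3=\pm\left(\begin{smallmatrix}1&6\\0&1\end{smallmatrix}\right)$. It has order two modulo $4$. Modulo $p$ it is conjugated to its fourth power by $\mathrm{diag}(2,1/2)$.
\end{proof}

\section{HNN extensions}\label{sec:hnn}

Let $1=m_0<m_1<m_2<\cdots$ be powers of three and put $q_j=m_j/m_{j-1}$. Let $\Gamma_1,\Gamma_2,\dots$ be quotients of $\Lambda$. Denote the coordinates of the group
\[\bigoplus_{j\ge0}\Z\times\prod_{j\ge1}\Gamma_j\]
by $n_j$ and $\gamma_j$ respectively. Define elements $e_0,e_1,\dots$ of this group by
\[n_j(e_i)=\delta_{ij},\qquad \gamma_j(e_0)=x,\qquad\gamma_j(e_j)=y,\qquad\gamma_j(e_i)=1\quad(i\ne0,j).\]
Let $V$ be the subgroup they generate. Each $e_j^3$ is central in $V$. The subgroups
\begin{equation}\label{eq:edges}
\begin{aligned}
E^+&=\langle e_j:j\ge1\rangle=\{v\in V: n_0(v)=0,\ \gamma_j(v)=y^{n_j(v)}\ \forall j\ge1\},\\
E^-&=\langle e_{j-1}^{q_j}:j\ge1\rangle=\{v\in V: q_j\mid n_{j-1}(v),\ \gamma_j(v)=1\ \forall j\ge1\}
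\end{aligned}
\end{equation}
are free abelian on the indicated generators.

\begin{definition}
The group associated to the data $(m_j)$ and $(\Gamma_j)$ is the HNN extension
\[H=\langle V,s\mid s e_{j-1}^{q_j}s^{-1}=e_j\ \ \forall j\ge1\rangle.\]
\end{definition}

We have $e_j=s^je_0^{m_j}s^{-j}$. Hence $S=\{s,e_0\}$ generates $H$, and $e_j$ has length at most $m_j+2j\le2m_j$. Put $V_k=\langle e_0,\dots,e_k\rangle$. An element $v\in V_k$ has $\gamma_j(v)=x^{n_0(v)}$ for $j>k$, so it is determined by its coordinates of index at most $k$. It follows that there is a retraction $V\to V_k$ killing $e_j$ for all $j>k$.

\begin{lemma}\label{lem:hnn-quotients}
Assume that all $\Gamma_j$ are finite. Then the quotient of $H$ by the normal closure of $e_0^{m_{k+1}}$ is virtually free for every $k\ge1$, and $H$ is residually finite.
\end{lemma}

\begin{proof}
Put $m=m_{k+1}$ and let $\overline V$ be the image of $V$ in the finite group
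\[\prod_{j=0}^k\Z/(m/m_j)\times\prod_{j=1}^k\Gamma_j.\]
An element $v\in V_k$ with trivial image equals $\prod_je_j^{n_j(v)}$, where $m/m_j$ divides $n_j(v)$. So the kernel of $V\to\overline V$ is normally generated by the elements $e_j$ for $j>k$ and $e_j^{m/m_j}$ for $j\le k$. All of these are conjugate in $H$ to powers of $e_0^m$. The images of $E^+$ and $E^-$ are both isomorphic to $\prod_{j=1}^k\Z/(m/m_j)$, with the indicated generators corresponding to the standard ones. Therefore the quotient in question is an HNN extension of the finite group $\overline V$.

If $v\in V$ is non-trivial or violates one of the conditions in \eqref{eq:edges}, then so does its image in $\overline V$ for all large $k$. By Britton's lemma, every non-trivial element of $H$ survives in one of these virtually free quotients.
\end{proof}

For the rest of this section $\Gamma_j=\PSL_2(\F_{p_j})$, where $p_j\ge17$ are primes. Denote $L_j=m_j\log p_j$.

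\begin{lemma}\label{lem:hnn-short}
There is an absolute constant $C$ such that for $n\ge C\max_{j\le k}L_j$ the assignment $e_j\mapsto s^je_0^{m_j}s^{-j}$ defines a homomorphism $V_k\to H[n]$.
\end{lemma}

\begin{proof}
For a commutator word $w$ and $j\ge 1$, the element $w(e_0,e_j)$ has $\gamma_j$-coordinate $w(x,y)$ and all other coordinates trivial. By Lemma \ref{lem:psl}(2), $V_k$ contains $\Gamma_1\times\dots\times\Gamma_k$, and each element of the factor $\Gamma_j$ is given by a word of length $O(L_j)$ in $S$. The quotient of $V_k$ by this normal subgroup is $\Z^{k+1}$.

Thus $V_k$ has a presentation whose generators are $e_0,\dots,e_k$ and the elements of the factors $\Gamma_j$. Its relations are the multiplication tables of the factors, the commutation of distinct factors, the action of each $e_i$ on each factor, and the value of each commutator $[e_i,e_j]$, which lies in a single factor. Each relation involves at most five letters. Rewritten in terms of $S$, it becomes a relation of $H$ of length $O(\max_{j\le k}L_j)$.
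\end{proof}

\begin{lemma}\label{lem:hnn-model}
For each $k\ge1$ there is a homomorphism from $F_S$ to a finite group which kills all relations of $H$ of length at most $L_k/4$ and maps $w_0(e_0,s^ke_0^{m_k}s^{-k})$ to an element of order two.
\end{lemma}

\begin{proof}
Let $\widetilde V,\widetilde E^\pm,\widetilde H$ be the groups obtained on replacing $\Gamma_k$ by $\Lambda$. We first show that every relation of $H$ of length at most $L_k/4$ holds in $\widetilde H$.

Let $\|\cdot\|$ be the word length on $\widetilde V$ in which $e_j^{\pm1}$ has weight $m_j$. We have $\|v\|\ge\sum_jm_j|n_j(v)|$, with equality on $\widetilde E^\pm$. Hence conjugation by $s$ is an isometry from $\widetilde E^-$ to $\widetilde E^+$. If $\|v\|\le L_k/4$ then $v$ is a word with at most $\frac14\log p_k$ letters $e_k^{\pm1}$. So $\gamma_k(v)$ and $\gamma_k(v)y^{-n_k(v)}$ have length at most $\frac12\log p_k+2<\log p_k$ in $\Lambda$. By Lemma \ref{lem:psl}(1) and \eqref{eq:edges}, such an element $v$ is trivial, or lies in $\widetilde E^\pm$, exactly when its image in $V$ has the corresponding property.

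A word of length at most $L_k/4$ has the form $v_0s^{\pm1}v_1\cdots s^{\pm1}v_l$ in $\widetilde H$, with $\sum_i\|v_i\|\le L_k/4$. Removing a pinch does not increase this sum, so we may take the expression to be reduced. By the previous paragraph it remains reduced in $H$. If the word is a relation of $H$, then Britton's lemma gives $l=0$, and then $v_0=1$ in $\widetilde V$. This proves the claim.

Now replace $\Gamma_k$ by $Q$. The resulting group is a quotient of $\widetilde H$, and $w_0(e_0,e_k)$ has order two in it. It is residually finite by Lemma \ref{lem:hnn-quotients}, so a suitable finite quotient is as required.
\end{proof}

\section{Diagonal products of wreath products}\label{sec:diag}

In this section $m_j=3^j$. As before, $\Gamma_j=\PSL_2(\F_{p_j})$ for primes $p_j\ge17$, and $L_j=m_j\log p_j$. Consider the finite groups
\[W_j=\Gamma_j\wr\Z/3m_j\qquad(j\ge1).\]
The elements of $\Z/3m_j$ will be called \emph{sites}.

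\begin{definition}
The diagonal product $\Delta$ is the subgroup of $\prod_jW_j$ generated by $S=\{a,t\}$. The $j$-th coordinate of $t$ is the shift by one site. The $j$-th coordinate of $a$ has the entry $x$ at the site $0$, the entry $y$ at the site $m_j$, and trivial entries elsewhere.
\end{definition}

Note that $a^3=1$. The element $a_i=t^iat^{-i}$ has its entries at the sites $i$ and $i+m_j$. A \emph{lamp of level $j$} is an element of the base of $W_j$ supported at a single site, regarded as an element of $\prod_jW_j$.

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item For $i\ne0$ the commutator $[a_0,a_i]$ is trivial if $3\nmid i$. Otherwise it is a lamp whose level is the $3$-adic valuation of $i$.
\item If $w$ is a commutator word then $w(a_{m_j},a_0)$ is a lamp of level $j$ with entry $w(x,y)$. Every lamp of level $j$ lies in $\Delta$ and has length $O(L_j)$.
\item There is a homomorphism $\Delta\to\Z/3\wr\Z$ taking $a,t$ to the standard generators.
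\item The group $\Delta$ is residually finite and (locally finite)-by-cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-th coordinates of $a_0$ and $a_i$ are equal or disjointly supported unless $i\equiv\pm m_j\pmod{3m_j}$, that is, unless $i$ has valuation $j$. In that case their supports share exactly one site. This gives (1). For $i=m_j$ the entries at the common site are $y$ and $x$ respectively, which gives the first part of (2). The second part follows from Lemma \ref{lem:psl}(2) after conjugating by a power $t^i$ with $0\le i<3m_j$.

Given a relation of $\Delta$, look at its coordinate in $W_j$ for large $j$. We see that $t$ has exponent sum zero, so the relation is a product of elements $a_i^{\pm1}$. The finitely many $a_i$ involved are disjointly supported in $W_j$, so each has exponent sum divisible by three. This gives (3). Finally, the lamps generate a locally finite normal subgroup. By (1), the quotient by it is a quotient of $\Z/3\wr\Z$. This gives (4).
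\end{proof}

Fix $k\ge1$. Let $U$ be the finite group generated by the lamps of level at most $k$, and let $c\in U$ be the element formed by the first $k$ coordinates of $a$. Consider the groups
\[B_k=\langle b,t\mid b^3,\ [b,t^ibt^{-i}]\ \ (|i|<m_{k+1})\rangle\]
and $B_\infty=\langle b\rangle\wr\langle t\rangle=\Z/3\wr\Z$. They act on $U$, with $b$ acting trivially and $t$ acting by the shift. The group $B_k$ is an HNN extension of $(\Z/3)^{m_{k+1}}$, so $U\rtimes B_k$ is virtually free.

\begin{lemma}\label{lem:diag-short}
The assignment $a\mapsto cb$, $t\mapsto t$ defines a homomorphism $\Delta\to U\rtimes B_\infty$. There is an absolute constant $C$ such that for $n\ge C\max_{j\le k}L_j$ there is a homomorphism $U\rtimes B_k\to\Delta[n]$ with $cb\mapsto a$ and $t\mapsto t$.
\end{lemma}

\begin{proof}
The group $U\rtimes B_\infty$ embeds in $W_1\times\dots\times W_k\times B_\infty$, with $t$ embedded diagonally. The first statement therefore follows from Lemma \ref{lem:diag}(3).

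Represent each lamp of level $j\le k$ by a word of length $O(L_j)$. The following relations of $\Delta$ then have length $O(\max_{j\le k}L_j)$: the multiplication table at each site, the commutation of lamps at distinct sites or levels, the action of $a$ and $t$ on each lamp, the relation $a^3=1$, and the value of $[a_0,a_i]$ for $|i|<m_{k+1}$. Consequently these words generate a normal subgroup of $\Delta[n]$ which maps isomorphically onto $U\le\Delta$. We identify it with $U$.

The elements $a$ and $c$ act on $U$ in the same way. So $b=c^{-1}a$ centralizes $U$, and $b^3=c^{-3}a^3=1$. For $|i|<m_{k+1}$, the commutator $[b,t^ibt^{-i}]$ centralizes $U$. It also lies in $U$, being congruent to $[a_0,a_i]$ modulo $U$. As $U$ has trivial center, this commutator is trivial.
\end{proof}

\begin{lemma}\label{lem:diag-model}
For each $k\ge1$ there is a homomorphism from $F_S$ to a finite group which kills all relations of $\Delta$ of length at most $L_k/4$ and maps $w_0(a_{m_k},a_0)$ to an element of order two.
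\end{lemma}

\begin{proof}
Define $a$ and $t$ in $\Lambda\wr\Z/3m_k$ by the same formulas as in $W_k$. Evaluate a word of length at most $L_k/4$ on them. Between a letter contributing $x^{\pm1}$ to some site and a letter contributing $y^{\pm1}$ to the same site, there are at least $m_k$ letters $t^{\pm1}$. So each entry of the result has length at most $\frac14\log p_k+1<\log p_k$ in $\Lambda$. By Lemma \ref{lem:psl}(1), if the word is trivial in $W_k$ then it is trivial in $\Lambda\wr\Z/3m_k$. The quotient $Q\wr\Z/3m_k$ is as required.
\end{proof}

\mypart{Markers and perturbations of automorphisms}

The goal of this part is the following result. It is needed for Theorem \ref{thm:amenable}, but not for Theorem \ref{thm:spectrum}.

\begin{proposition}\label{prop:perturb}
Let $\cN$ be a finite-dimensional $C^*$-algebra with a faithful tracial state $\tau$ and a $\tau$-preserving automorphism $\alpha$. Let $n\in\N$ and let $\cA\subset\cN$ be a unital $*$-subalgebra which commutes with $\alpha^i(\cA)$ for all $|i|<n$. Then there is a unitary $v\in\cN$ with $\|v-1\|_2=O(1/n)$ such that $\cA$ is contained in an abelian $*$-subalgebra invariant under $\Ad v\circ\alpha$.
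\end{proposition}

Here $\|z\|_2=\tau(z^*z)^{1/2}$. The implied constant does not depend on $\cN$ or on $\cA$.

\section{Markers}\label{sec:markers}

Fix a finite alphabet $\Sigma$, an integer $h\ge1$ and a sequence $\xi\in\Sigma^\Z$. The \emph{context} of a position $i\in\Z$ is the word $\xi_{i-5h}\cdots\xi_{i+5h}$. The position is \emph{periodic} if its context has a period at most $3h$, and \emph{aperiodic} otherwise. Two distinct aperiodic positions at distance at most $3h$ have different contexts.

\subsection*{Runs and cores}
Two bi-infinite sequences of periods at most $3h$ which agree in $6h$ consecutive places are equal \cite{FW}. So the context of a periodic position $i$ extends uniquely to a sequence of period at most $3h$, which we index so that $i$ corresponds to $0$. Choose once and for all a representative $\zeta$ in each shift orbit of such sequences, and let $p(\zeta)\le3h$ be its least period. We say that $i$ has \emph{type} $\zeta$ if the extension of its context is a shift of $\zeta$. It is \emph{aligned} if this extension equals $\zeta$.

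A \emph{run} is a maximal interval of periodic positions. If two periodic positions are at distance at most $3h$, then their contexts overlap in more than $6h$ places, and so they are parts of the same periodic sequence. This has two consequences. Distinct runs are separated by at least $3h$ aperiodic positions. Moreover, all positions of a run have the same type $\zeta$, and the aligned ones are those in a single residue class modulo $p(\zeta)$.

A run is \emph{long} if it has at least $10h$ positions. If a long run has a first position $i_0$, its \emph{entrance} is the least aligned position $i\ge i_0+h$. If it has a last position $i_1$, its \emph{exit} is the greatest aligned position $i\le i_1-h$. Each is at distance less than $4h$ from the corresponding end of the run. The \emph{core} of a long run consists of its positions from the entrance, inclusive, to the exit, exclusive. If the entrance or the exit does not exist, the corresponding restriction is dropped.

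\subsection*{Ordinary markers}
Let $\prec$ be a linear order on the set of words of length $10h+1$. A position $i$ is an \emph{ordinary marker} if one of the two intervals $[i,i+h]$ and $[i-h,i]$ consists of aperiodic positions and $i$ has the $\prec$-least context in that interval. A \emph{marker} is an ordinary marker, an entrance or an exit. A \emph{segment} is an interval $[i,j)$ where $i<j$ are consecutive markers and $i$ is not an entrance.

\begin{lemma}\label{lem:markers}
\begin{enumerate}
\item The word $\xi_{i-15h}\cdots\xi_{i+15h}$ determines whether $i$ is an ordinary marker, an entrance, an exit or a core position, as well as its type and alignment.
\item An entrance or an exit is at distance more than $h$ from every other marker.
\item The complement of the cores is the disjoint union of the segments, and every segment $[i,j)$ has $j-i\le14h$. The left endpoints $i$ are precisely the ordinary markers and the exits. The right endpoints $j$ are precisely the ordinary markers and the entrances.
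\item Let $N$ be the number of markers in a given interval of $h$ positions. If $\prec$ is chosen uniformly at random then $\mathbb E N^2\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the data in (1) can be read from the contexts of the positions in $[i-10h,i+10h]$. For (2), note that the only markers in a run are its entrance and its exit, and these are more than $2h$ apart.

Any $2h+1$ consecutive aperiodic positions contain an ordinary marker, namely the one with the least context. Consider an interval containing no markers and no core positions. It meets at most one run. It has fewer than $10h$ positions in that run and at most $2h$ positions on either side of it. So it has fewer than $14h$ positions. A core can only begin at an entrance and end just before an exit, and (3) follows.

Let $J$ be the interval in (4). If $J$ contains an entrance or an exit then $N=1$ for every order. Otherwise $N\le N_++N_-$, where $N_+$ and $N_-$ count the ordinary markers $i\in J$ witnessed by $[i,i+h]$ and by $[i-h,i]$ respectively. Let $A_i$ be the event that $i$ is counted by $N_+$. The contexts being compared are pairwise distinct, so $\mathbb P(A_i)\le1/h$.

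Suppose that $i<j$ lie in $J$ and that both $A_i$ and $A_j$ occur. Then $[i,j+h]$ consists of aperiodic positions, $i$ has the least context in $[i,j+h]$, and $j$ has the least context in $[j,j+h]$. The contexts in $[i,j+h]$ are pairwise distinct, so the last two events are independent. Hence $\mathbb P(A_i\cap A_j)\le1/h^2$. We get $\mathbb EN_+^2\le2$, and likewise $\mathbb EN_-^2\le2$.
\end{proof}

\section{Perturbing automorphisms}

Let $\cN,\tau,\alpha$ and $\cA$ be as in Proposition \ref{prop:perturb}. Call a unitary $u\in\cN$ \emph{good} if $\cA$ lies in an abelian $*$-subalgebra invariant under $\Ad u\circ\alpha$. We will construct a good unitary supported on the markers, and then spread it out.

\subsection*{Spreading a perturbation}
The unitary group of $\cA'\cap\cN$ acts isometrically on the unitary group of $\cN$ by $w\cdot u=wu\alpha(w)^*$. This action preserves goodness, because
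\[\Ad(w\cdot u)\circ\alpha=\Ad w\circ(\Ad u\circ\alpha)\circ\Ad w^*.\]
The distance between orbits, $D(u,u')=\min_w\|u-w\cdot u'\|_2$, is a pseudo-metric.

\begin{lemma}\label{lem:spread}
Let $P\in\cN$ be a projection and $u\in\cN$ a unitary with $u(1-P)=1-P$. Assume that $u$ commutes with $\alpha^j(P)$ and with $\alpha^{-j}(\cA)$ for $0\le j<h$. Then
\[D(1,u)\le\frac{2\pi}h\Big\|\sum_{j=0}^{h-1}\alpha^j(P)\Big\|_2.\]
\end{lemma}

\begin{proof}
Write $u=e^{iX}$, where $X$ is a function of $u$ and $0\le X\le2\pi P$. For $0\le\theta\le1$ put $u_\theta=e^{i\theta X}$ and $\beta=\Ad u_\theta\circ\alpha$. By induction on $j$, we have $\beta^j(P)=\alpha^j(P)$ and $\beta^{-j}(\cA)=\alpha^{-j}(\cA)$ for $0\le j<h$. In particular $\beta^j(X)$ commutes with $\cA$ for these $j$. So does the self-adjoint element
\[Y=-\sum_{j=0}^{h-1}\frac{h-1-j}h\,\beta^j(X).\]
A telescoping computation gives $X+Y-\beta(Y)=Z$, where $Z=\frac1h\sum_{j=0}^{h-1}\beta^j(X)$. Therefore
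\[e^{i\eta Y}\cdot u_{\theta+\eta}=e^{i\eta Y}e^{i\eta X}e^{-i\eta\beta(Y)}u_\theta=\big(1+i\eta Z+O(\eta^2)\big)u_\theta,\]
where the error term may depend on $h$ but is uniform in $\theta$. Thus $D(u_\theta,u_{\theta+\eta})\le\eta\|Z\|_2+O(\eta^2)$. Now
\[0\le Z\le\frac{2\pi}h\sum_{j=0}^{h-1}\alpha^j(P),\]
and the norm $\|\cdot\|_2$ is monotone on positive elements. The lemma follows by subdividing the path from $u_0$ to $u_1$ into steps of size $\eta$ and letting $\eta\to0$.
\end{proof}

\subsection*{Towers of projections}

\begin{proof}[Proof of Proposition \ref{prop:perturb}]
Any two maximal abelian $*$-subalgebras of $\cN$ are unitarily conjugate, so good unitaries exist. This settles the case $n\le60$. Assume that $n>60$ and put $h=\lfloor(n-1)/60\rfloor\ge n/120$. We may enlarge $\cA$ so that it contains the center of $\cN$. Let $\Sigma$ be the set of minimal projections of $\cA$, regarded as an alphabet. Each letter lies in a single simple summand of $\cN$.

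The algebras $\alpha^{-i}(\cA)$ with $|i|\le30h$ commute with each other. Hence any property $E$ of $\xi\in\Sigma^\Z$ depending only on the coordinates in $[-30h,30h]$ defines a projection $[E]\in\cN$. This assignment respects Boolean operations and is determined by $[\xi_i=\sigma]=\alpha^{-i}(\sigma)$. If $E(i)$ is a shift-equivariant property of the position $i$, then $\alpha^j[E(0)]=[E(-j)]$ whenever both properties depend only on these coordinates. By Lemma \ref{lem:markers}, all properties used below are of this kind.

The trace $\tau$ defines a probability distribution on words indexed by $[-30h,30h]$. By averaging Lemma \ref{lem:markers}(4) over this distribution, we can fix an order $\prec$ for which the projection $P=[\,0\text{ is a marker}\,]$ satisfies
\begin{equation}\label{eq:moment}
\Big\|\sum_{j=0}^{h-1}\alpha^j(P)\Big\|_2^2\le8.
\end{equation}

For each type $\zeta$, let $\Omega_\zeta=[\,0\text{ is an aligned core position of type }\zeta\,]$. Next, consider the words $w$ indexed by $[-16h,d+16h]$, where $d=d(w)\le14h$, which force $[0,d)$ to be a segment. Put $R_w=[\,\xi\text{ extends }w\,]$. Write each non-zero $R_w$ as a sum of orthogonal minimal projections of $\cN$. Let $\mathcal E$ be the collection of all these minimal projections, and set $d(e)=d(w)$ for those $e$ coming from $R_w$. Lemma \ref{lem:markers}(3) gives a partition of unity
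\begin{equation}\label{eq:partition}
1=\sum_\zeta\sum_{j=0}^{p(\zeta)-1}\alpha^j(\Omega_\zeta)+\sum_{e\in\mathcal E}\sum_{j=0}^{d(e)-1}\alpha^j(e).
\end{equation}
Each term lies under a single letter, so the terms span an abelian algebra containing $\cA$. The terms with $j>0$ are orthogonal to $P$. We will find a unitary $u$ such that $\Ad u\circ\alpha$ permutes the terms.

The \emph{state} of an ordinary marker $i$ is the word $\xi_{i-16h}\cdots\xi_{i+16h}$. The \emph{state} of an entrance or an exit is its type. For each state $\omega$ let
\begin{align*}
P^+_\omega&=[\,0\text{ is an ordinary marker or an exit, in state }\omega\,],\\
P^-_\omega&=[\,0\text{ is an ordinary marker or an entrance, in state }\omega\,].
\end{align*}
Each word $w$ determines the states of both endpoints of its segment. Therefore $P_\omega^+$ is the sum of those $e\in\mathcal E$ whose segment begins in state $\omega$, and $P_\omega^-$ is the sum of the projections $\alpha^{d(e)}(e)$ over those $e$ whose segment ends in state $\omega$.

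For an ordinary state we have $P_\omega^+=P_\omega^-$. For a type $\zeta$, the projections $P_\zeta^+$ and $P_\zeta^-$ are orthogonal, and
\begin{equation}\label{eq:core}
\alpha^{p(\zeta)}(\Omega_\zeta)=(\Omega_\zeta-P_\zeta^-)+P_\zeta^+.
\end{equation}
In both cases $P_\omega^+$ and $P_\omega^-$ have the same trace. They also lie under the same letter, so they have the same rank in the same simple summand. Hence there is a partial isometry $v_\omega\in\cN$ from $P_\omega^-$ to $P_\omega^+$ which carries the above minimal summands of $P_\omega^-$ to those of $P_\omega^+$. Define the unitary
\[u=(1-P)+\sum_{\omega\text{ ordinary}}v_\omega+\sum_\zeta(v_\zeta+v_\zeta^*).\]

The automorphism $\Ad u\circ\alpha$ moves each term of \eqref{eq:partition} one step up its tower, except for the top terms. It takes the top term $\alpha^{d(e)-1}(e)$ to a member of $\mathcal E$. It takes the top term $\alpha^{p(\zeta)-1}(\Omega_\zeta)$ to $\Omega_\zeta$, by \eqref{eq:core} and the fact that $\Omega_\zeta-P_\zeta^-$ is orthogonal to $P$. So $u$ is good.

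Let $0\le j<h$. If $0$ is a marker, then its state determines the letter $\xi_j$. By Lemma \ref{lem:markers}(1) and (2), it also determines whether $-j$ is a marker. Thus each of the projections $\alpha^{-j}(\sigma)$ and $\alpha^j(P)$ either dominates $P_\omega^+\vee P_\omega^-$ or is orthogonal to it, for every state $\omega$. It follows that they commute with $u$. Lemma \ref{lem:spread} and \eqref{eq:moment} give $D(1,u)\le2\pi\sqrt8/h$. The point $v$ of the orbit of $u$ closest to $1$ is as required.
\end{proof}

\mypart{Stability radius growth}

\section{Restrictions on the stability radius}

Let $G$ be a group with a finite generating set $S$. For a homomorphism $\varphi:F_S\to U(d)$ put
\[\dist(\varphi)=\inf_{\rho:G\to U(d)}\ \max_{s\in S}\|\varphi(s)-\rho(s)\|_2.\]
An \emph{$n$-asymptotic representation} is a sequence of homomorphisms $\varphi_i:F_S\to U(d_i)$ such that $\|\varphi_i(r)-1\|_2\to0$ for every relation $r$ of length at most $n$. Define
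\[\eps_G(n)=\sup_{(\varphi_i)}\ \limsup_i\dist(\varphi_i),\qquad R_G(M)=\min\{n\in\N:\eps_G(n)<1/M\},\]
where the supremum is over all $n$-asymptotic representations. The function $\eps_G$ is non-increasing.

\begin{lemma}\label{lem:compare}
We have $\SR_G(M)\le R_G(M)\le3\,\SR_G(2M)$. In particular, $G$ is Hilbert--Schmidt stable if and only if $\eps_G(n)\to0$, and then $\SR_G\approx R_G$.
\end{lemma}

\begin{proof}
If $\SR_G(M)>n$, there are $(n,1/i)$-almost representations at distance at least $1/M$ from all representations. Extend their restrictions to $S$ to homomorphisms of $F_S$. These form an $n$-asymptotic representation, so $\eps_G(n)\ge1/M$.

Conversely, let $n=\SR_G(2M)$ with the corresponding $\delta$. Represent each $g\in B_S(n)$ by a word $\hat g$ of length at most $n$, with $\hat s=s$ for $s\in S$. If $(\varphi_i)$ is a $3n$-asymptotic representation, then $g\mapsto\varphi_i(\hat g)$ is an $(n,\delta)$-almost representation for large $i$. So $\eps_G(3n)\le1/(2M)$.
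\end{proof}

Along any non-principal ultrafilter, an $n$-asymptotic representation defines a homomorphism $\varphi:G[n]\to U(\cM)$. Here $(\cM,\tau)$ is the tracial ultraproduct of the matrix algebras of sizes $d_i$. A homomorphism from a group to $U(\cM)$ is \emph{liftable} if it is induced by representations of that group in these dimensions. If every such $\varphi$ is within $\eta$ on $S$ of a liftable homomorphism of $G$, then $\eps_G(n)\le\eta$. Every homomorphism from a Hilbert--Schmidt stable group to $U(\cM)$ is liftable.

\subsection*{The gap}
The point of the next result is that a relation of length $n$ is either useless or detects an error of size at least $1/n$.

\begin{proposition}\label{prop:gap}
If $\eps_G(n-1)>\eps_G(n)$ then $\eps_G(n-1)\ge1/n$. Consequently, if $G$ is Hilbert--Schmidt stable then
\[R_G(R_G(M))\ge R_G(M)\qquad\forall M\in\N.\]
\end{proposition}

\begin{proof}
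By assumption, some $(n-1)$-asymptotic representation $(\varphi_i)$ is not $n$-asymptotic. After passing to a subsequence, there are a relation $r$ of length $n$ and $\eta>0$ with $\|\varphi_i(r)-1\|_2\ge\eta$ for all $i$. We use the standard amplification
\[\psi_i=(\varphi_i\oplus1_{d_i})^{\otimes l}.\]
For fixed $l$ this is again an $(n-1)$-asymptotic representation, and
\[|\tr\psi_i(r)|=\Big|\frac{1+\tr\varphi_i(r)}2\Big|^l\le(1-\eta^2/4)^{l/2}.\]
For large $l$ we get $\|\psi_i(r)-1\|_2\ge1$. Since representations of $G$ kill $r$, this implies $\dist(\psi_i)\ge1/n$.

Now let $n=R_G(M)$, where we may assume $n\ge2$. Then $\eps_G(n-1)\ge1/M>\eps_G(n)$. So $\eps_G(n-1)\ge1/n$, which means that $R_G(n)\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
If $\SR_G$ is unbounded then $R_G$ takes infinitely many values. Each such value $n$ satisfies $3\,\SR_G(2n)\ge R_G(n)\ge n$.
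\end{proof}

\begin{remark}
It is asked in \cite[Remark 12.2]{DLV} whether bounded $\SR_G$ forces finite presentability, and it is shown there that it would if all groups were hyperlinear. Alekseev, Liu and Thom \cite{ALT} have since proved that non-hyperlinear groups exist. This yields a negative answer, as follows.

Every countable group embeds in a finitely generated simple group \cite[\S IV.3]{LS}. So there is a finitely generated simple group $G$ containing both a non-hyperlinear group and a finitely generated group which is not recursively presented. Then $G$ is not finitely presented, and all homomorphisms $G\to U(\cM)$ are trivial. Suppose that every $G[n]$ had a non-trivial homomorphism to a matrix ultraproduct. By amplification, it could be assumed to move some generator to distance at least $1$ from the identity. A diagonal argument would then give a non-trivial homomorphism of $G$. Hence for some $n$ all such homomorphisms of $G[n]$ are trivial, and $\eps_G(n)=0$.
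\end{remark}

\subsection*{Locally finite kernels}
The next result extends the linear lower bound for the lamplighter group from \cite{DV}.

\begin{proposition}\label{prop:linear}
Let $G=N\rtimes\langle t\rangle$ be finitely generated, where $N$ is infinite and locally finite. For a suitable generating set, $\eps_G(n)\ge1/(36n)$ for all $n\in\N$.
\end{proposition}

\begin{proof}
Choose a finite subgroup $A\le N$ whose conjugates $A_i=t^iAt^{-i}$ generate $N$, and let $S=A\cup\{t\}$. Consider the finite groups
\[K=\langle A_0,\dots,A_n\rangle,\qquad K_-=\langle A_0,\dots,A_{n-1}\rangle,\qquad K_+=tK_-t^{-1}.\]
If one of $K_\pm$ were equal to $K$ then so would be the other. Then $t$ would normalize $K$, and $N$ would be finite. So there are $g_0\in A_0\setminus K_+$ and $g_1\in A_n\setminus K_-$. Their product $g=g_0g_1$ lies in neither $K_+$ nor $K_-$.

Let $\widetilde G$ be the HNN extension of $K$ with stable letter $t$ conjugating $K_-$ to $K_+$ as in $G$. Any relation of $G$ of length at most $n$ is conjugate, by a power of $t$, to a product of elements of $A_0,\dots,A_n$. Hence it holds in $\widetilde G$. By Britton's lemma, $w_1=t$ and $w_2=gtg^{-1}$ freely generate a free subgroup $F\le\widetilde G$. Both are words of length at most $9n$.

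The group $\widetilde G$ is residually finite. The regular representations of a separating chain of finite quotients give a homomorphism $\varphi:\widetilde G\to U(\cM)$ whose trace vanishes off the identity. By the definition of $\eps_G$, there is a homomorphism $\rho:G\to U(\cM)$ with
\[\|\varphi(w_l)-\rho(w_l)\|_2\le\eta:=9n\,\eps_G(n)\qquad(l=1,2).\]

Since $G$ is amenable, we may average the vector state of $1\in L^2(\cM)$ over $\rho(G)$. This gives a state $\Psi$ on $B(L^2(\cM))$ which extends $\tau$ and is invariant under conjugation by $\rho(G)$. By the Cauchy--Schwarz inequality, every contraction $T$ satisfies
\[|\Psi(\varphi(w_l)T\varphi(w_l)^*)-\Psi(T)|\le2\eta.\]
The space $L^2(\cM)$ is a normal module over $\varphi(F)''\cong L(F)$, so it embeds equivariantly in a multiple of $\ell^2(F)$. Compress the multiplication operators of $\ell^\infty(F)$ to this subspace and apply $\Psi$. We obtain a finitely additive probability measure $\mu$ on $F$ with $|\mu(w_lZ)-\mu(Z)|\le2\eta$ for all $Z\subset F$.

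Let $Z_l^\pm$ be the set of reduced words beginning with $w_l^{\pm1}$. These four sets are disjoint, and $F=Z_l^+\sqcup w_lZ_l^-$ for $l=1,2$. Therefore $2\le1+4\eta$, as required.
\end{proof}

\section{Groups with prescribed stability radius growth}

We will use the following result.

\begin{theorem}[Gerasimova--Shchepin \cite{GS}]\label{thm:GS}
Finitely generated virtually free groups are Hilbert--Schmidt stable.
\end{theorem}

Throughout this section $G$ is either the HNN extension $H$ of \S\ref{sec:hnn} with $\Gamma_j=\PSL_2(\F_{p_j})$, or the diagonal product $\Delta$ of \S\ref{sec:diag}. In both cases $L_k=m_k\log p_k$.

\subsection*{Lower and upper bounds}

\begin{proposition}\label{prop:lower}
If $n\le L_k/4$ then $\eps_G(n)\ge1/(80m_k)$.
\end{proposition}

\begin{proof}
Let $w$ be the word appearing in Lemma \ref{lem:hnn-model} or in Lemma \ref{lem:diag-model}. It has length at most $16m_k$. In $G$ it represents the element $w_0(x,y)$ of a copy of $\Gamma_k$. By Lemma \ref{lem:psl}(3), every finite-dimensional representation $\rho$ of $G$ has $\tr\rho(w)=\tr\rho(w^4)$.

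Let $\varphi$ be the regular representation of the finite group provided by the same lemma. It satisfies all relations of length at most $n$, while $\tr\varphi(w)=0$ and $\tr\varphi(w^4)=1$. Hence $1\le5\cdot16m_k\cdot\dist(\varphi)$.
\end{proof}

\begin{proposition}\label{prop:upper}
There is an absolute constant $C\in\N$ such that for all $k\ge1$ and $n\ge C\max_{j\le k}L_j$ we have $\eps_G(n)\le C/m_{k+1}$.
\end{proposition}

\begin{proof}
Put $m=m_{k+1}$ and let $\varphi:G[n]\to U(\cM)$ be a homomorphism.

\emph{The case $G=H$.} Denote $T=\varphi(s)$ and $E_j=T^j\varphi(e_0)^{m_j}T^{-j}$. By Lemma \ref{lem:hnn-short}, the assignment $e_j\mapsto E_j$ defines a representation $\psi$ of $V_k$. Let $\chi$ be the Borel function on the circle given by $\chi(e^{i\theta})=e^{-i\theta/m}$ for $-\pi<\theta\le\pi$. Define
\[E_0'=E_0\,\chi(E_0^m),\qquad E_j'=T^j(E_0')^{m_j}T^{-j}\quad(j\ge1).\]
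Then $\|E_0'-E_0\|_2\le\pi/m$ and $(E_0')^m=1$. In particular $E_j'=1$ for $j>k$. For $j\le k$ we have
\[E_j'=E_jz_j\qquad\text{where}\qquad z_j=\chi\big(E_j^{m/m_j}\big)^{m_j}.\]
The element $e_j^{m/m_j}$ is central in $V_k$, since $3$ divides $m/m_j$. So $z_j$ is central in $\psi(V_k)''$, and $v\mapsto\psi(v)\prod_{j=0}^kz_j^{n_j(v)}$ is a representation of $V_k$. Composing it with the retraction $V\to V_k$ gives a representation of $V$ with $e_j\mapsto E_j'$ for all $j$.

By construction $T(E_{j-1}')^{q_j}T^{-1}=E_j'$. Thus $s\mapsto T$, $e_0\mapsto E_0'$ defines a homomorphism $H\to U(\cM)$ which kills $e_0^m$. It is liftable by Lemma \ref{lem:hnn-quotients} and Theorem \ref{thm:GS}. Hence $\eps_H(n)\le\pi/m$.

\emph{The case $G=\Delta$.} Compose $\varphi$ with the homomorphism $U\rtimes B_k\to\Delta[n]$ of Lemma \ref{lem:diag-short}. By Theorem \ref{thm:GS}, the result is induced by finite-dimensional representations $\rho_i$ of $U\rtimes B_k$. Apply Proposition \ref{prop:perturb} to the commutant $\cN=\rho_i(U)'$, the automorphism $\alpha=\Ad\rho_i(t)$ and the algebra $\cA$ generated by $\rho_i(b)$. We get a unitary $v_i\in\rho_i(U)'$ with $\|v_i-1\|_2=O(1/m)$ such that the conjugates of $\rho_i(b)$ by all powers of $v_i\rho_i(t)$ commute.

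The unitary $v_i\rho_i(t)$ acts on $\rho_i(U)$ in the same way as $\rho_i(t)$ does. So replacing $\rho_i(t)$ by it yields a representation of $U\rtimes B_\infty$. By the first part of Lemma \ref{lem:diag-short}, the assignment $a\mapsto\rho_i(cb)$, $t\mapsto v_i\rho_i(t)$ is a representation of $\Delta$. Hence $\eps_\Delta(n)=O(1/m)$.
\end{proof}

\begin{theorem}\label{thm:formula}
The group $G$ is Hilbert--Schmidt stable, and $\SR_G\approx\Phi$ where
\[\Phi(M)=\max\big(\{1\}\cup\{\lceil L_k\rceil\;:\;k\ge1,\ m_k\le M\}\big).\]
\end{theorem}

\begin{proof}
Let $C$ be as in Proposition \ref{prop:upper}. Given $M$, let $k\ge1$ be least with $m_{k+1}>CM$. Then $m_k\le Cm_1M$, and that proposition gives $R_G(M)\le C\Phi(Cm_1M)$. On the other hand, if $m_k\le M$ then $R_G(80M)>L_k/4$ by Proposition \ref{prop:lower}. So $\Phi(M)\le4R_G(80M)$. We conclude by Lemma \ref{lem:compare}.
\end{proof}

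\subsection*{Choosing the parameters}
Suppose that $f$ is non-decreasing and that $f(m_k)\ge\kappa m_k$ for some $\kappa>0$ and all $k\ge1$. By Bertrand's postulate there are primes $p_k$ with
\[\frac{f(m_k)}{m_k}+5\le\log p_k\le\frac{f(m_k)}{m_k}+6.\]
For this choice $p_k\ge17$ and
\begin{equation}\label{eq:primes}
f(m_k)\le L_k\le(1+6/\kappa)f(m_k).
\end{equation}
In particular $\Phi\preceq f$.

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Let $m_k=3^k$. Since $f$ is at least linear, we may choose primes satisfying \eqref{eq:primes}. Then $\Phi\preceq f$ and $f(M)\le\Phi(3M)$. By Theorem \ref{thm:formula}, the group $\Delta$ is stable with $\SR_\Delta\approx f$. It is $2$-generated, residually finite and (locally finite)-by-cyclic by Lemma \ref{lem:diag}, and hence amenable.

Conversely, a finitely generated (locally finite)-by-cyclic group is either virtually cyclic or of the form considered in Proposition \ref{prop:linear}. In the first case it is finitely presented, so its stability radius is bounded. In the second case $R_G(M)>M/36$.
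\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Clearly (2) implies (1). Assume (1). By Lemma \ref{lem:compare} there is $A\in\N$ with $f(M)\le AR_G(AM)$ and $R_G(M)\le Af(AM)$ for all $M$. Proposition \ref{prop:gap} gives
\[f(M)\le AR_G\big(R_G(AM)\big)\le A^2f\big(AR_G(AM)\big)\le A^2f\big(A^2f(A^2M)\big),\]
which is (3).

Assume (3). If $f$ is bounded we take $G=\Z$, so suppose that $f$ is unbounded. We claim that for each $M$ there is an integer $z\le CM$ with
\begin{equation}\label{eq:goodpoint}
f(z)\ge z/C^3\qquad\text{and}\qquad f(z)\ge f(M)/C^2.
\end{equation}
If $f(CM)\ge M/C^2$, take $z=CM$. Otherwise put $M'=Cf(CM)$ and $z=Cf(CM')$. Then $CM'\le M$, so that $z\le Cf(M)\le M'\le M$. Applying \eqref{eq:star} at $M$ and at $M'$ gives $f(M)\le Cf(M')\le C^2f(z)$. Since $z\le Cf(M)$, both inequalities in \eqref{eq:goodpoint} follow.

Consider the set of powers of three $m\ge3$ satisfying $f(m)\ge m/(3C^3)$. Given $M$, the least power of three $m$ greater than the corresponding $z$ belongs to this set, and it satisfies
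\[m\le3CM\qquad\text{and}\qquad f(m)\ge f(M)/C^2.\]
As $f$ is unbounded, the set is infinite. Enumerate it as $m_1<m_2<\cdots$ and choose primes satisfying \eqref{eq:primes}. Then $\Phi\preceq f$ and $f(M)\le C^2\Phi(3CM)$. By Theorem \ref{thm:formula}, the associated $2$-generated group $H$ is stable with $\SR_H\approx f$. It is residually finite by Lemma \ref{lem:hnn-quotients}. This proves (2).
\end{proof}

The groups $H$ contain non-abelian free subgroups. By Proposition \ref{prop:linear}, they cannot in general be replaced by (locally finite)-by-cyclic ones. We leave the following open.

\begin{question}\label{q}
Is there a finitely generated Hilbert--Schmidt stable amenable group whose stability radius growth is neither bounded nor at least linear?
\end{question}

\end{document}
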